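\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\VC{\mathrm{VC}}
\def\e{\epsilon}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[A removal lemma for bounded $\VC_2$-dimension]{A removal lemma for subsets of $\F_p^n$ of bounded $\VC_2$-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon, Fox and Zhao showed that forbidding a bi-induced pattern in a subset of $\F_p^n$, which amounts to bounding its $\VC$-dimension, leads to a removal lemma with polynomial bounds. We determine, up to one exponential, what happens for $\VC_2$-dimension. Let $p$ be odd and let $\Sigma$ be a finite family of affine patterns containing a tri-induced one. We prove that a set in which each pattern of $\Sigma$ has density at most $\exp(-\exp(\e^{-C}))$ can be made $\Sigma$-free by changing $\e p^n$ points. We also construct such a family for which density $\exp(-\e^{-c})$ does not suffice.

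The main ingredient is a structure theorem. Given a set of bounded $\VC_2$-dimension, the group can be partitioned into affine subspaces of codimension $\log^{O(1)}(1/\e)$ on which, up to total error $\e$, the set is determined by one common system of $O(\log(1/\e))$ quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

One reason to seek efficient regularity lemmas is the hope that their applications will become efficient too. For subsets of $G=\F_p^n$ of bounded $\VC$-dimension, Alon, Fox and Zhao \cite{AFZ} realised this hope by deducing a polynomial removal lemma from a polynomial structure theorem. At the next order, Terry and Wolf \cite{TW1,TW2} and Sheats and Terry \cite{ST} have proved increasingly efficient structure theorems for sets of bounded $\VC_2$-dimension. This paper supplies the corresponding removal lemma.

\begin{definition}[Patterns]
A \emph{pattern} is a function $\sigma:\mathcal V\to\{0,1\}$ with $\mathcal V\subseteq\F_p^t$. A \emph{copy} of $\sigma$ in $A\subseteq G$ is an affine map $\psi:\F_p^t\to G$, not necessarily injective, with $1_A(\psi(v))=\sigma(v)$ for all $v\in\mathcal V$. The \emph{density} of $\sigma$ is the proportion of affine maps that are copies. The set $A$ is \emph{$\Sigma$-free} if it contains no copy of any $\sigma\in\Sigma$.
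\end{definition}

The general removal lemma for such patterns is due to Bhattacharyya, Fischer, Hatami, Hatami and Lovett, following \cite{BFL}. It was extended by Tidor and Zhao \cite{TZ}.

\begin{theorem}[Induced arithmetic removal \cite{BFHHL}]\label{thm:general}
For every finite family $\Sigma$ and $\e>0$ there is $\delta>0$ such that, if each $\sigma\in\Sigma$ has density at most $\delta$ in $A\subseteq G$, then some $\Sigma$-free $A'$ satisfies $|A\Delta A'|\leq\e|G|$.
\end{theorem}

The proof iterates higher-order regularity lemmas, and \cite{BFHHL} gives no explicit bound on $\delta$. The situation is much better for a \emph{bi-induced} pattern, which prescribes for each $(i,j)\in[m]^2$ whether $x_i+y_j\in A$.

\begin{theorem}[Removal for bounded $\VC$-dimension \cite{AFZ}]\label{thm:afz}
If $\Sigma$ consists of a bi-induced pattern, then one can take $\delta=\e^{O(1)}$.
\end{theorem}

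Their argument applies equally to any finite family containing a bi-induced pattern. We are concerned with the ternary analogue.

\begin{definition}[Tri-induced patterns and $\VC_2$-dimension]
For $H\subseteq[m]^3$, the \emph{tri-induced pattern} $H$ asks for $x_i,y_j,z_l\in G$ such that $x_i+y_j+z_l\in A$ if and only if $(i,j,l)\in H$. We denote its density by $d_H(A)$. The \emph{$\VC_2$-dimension} of $A$ is the largest $k$ for which there are $x_1,\dots,x_k,y_1,\dots,y_k\in G$ such that every subset of $[k]^2$ equals $\{(i,j):x_i+y_j+z\in A\}$ for some $z\in G$.
\end{definition}

Thus a class of sets has bounded $\VC_2$-dimension exactly when it omits some tri-induced pattern. The structure of such sets is described as follows.

\begin{theorem}[Structure theorem for bounded $\VC_2$-dimension \cite{TW2,ST}]\label{thm:tw}
Fix an odd prime $p$, an integer $k$ and a polynomial growth function $\omega$. Let $\e$ be small and $n$ large. Every $A\subseteq G$ of $\VC_2$-dimension at most $k$ differs in at most $\e|G|$ points from a union of atoms of a factor of rank at least $\omega(\ell+q)$, given by $\ell$ linear and $q$ quadratic forms. Here $q\leq\log_p(\e^{-k-o(1)})$, and $\ell$ is at most quadruple exponential in $\e^{-O(1)}$ (triple exponential if $\omega$ is linear).
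\end{theorem}

The bound on $q$ is due to Terry and Wolf. The bound on $\ell$ is due to Sheats and Terry, building on \cite{GSW}. Our main result is the following.

\begin{theorem}[Removal for bounded $\VC_2$-dimension]\label{thm:main}
Let $p$ be an odd prime and let $\Sigma$ be a finite family of patterns containing a tri-induced pattern. There is $C$ such that for all $\e\in(0,1/2)$, Theorem \ref{thm:general} holds with
\[\delta=\exp(-\exp(\e^{-C})).\]
\end{theorem}

\begin{corollary}[Testing]\label{cor:test}
Let $p$ be odd and let $\Sigma$ be a finite family such that the $\Sigma$-free sets have bounded $\VC_2$-dimension. Then $\Sigma$-freeness can be tested with one-sided error using $\exp(\exp(\e^{-O(1)}))$ queries.
\end{corollary}

Theorem \ref{thm:main} does not follow from the usual argument merely by improving $\ell$ in Theorem \ref{thm:tw}. That argument uses a coarse factor, of complexity $M$ say, and a fine one with error $p^{-O(M)}$. The rank of the coarse factor must exceed the complexity of the fine one. Even a polynomial bound on $\ell$ would therefore call for an exponential rank function, and regularising $q$ forms against such a function costs a tower of height $q$. We avoid this by letting the linear forms vary from place to place.

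\begin{theorem}[Structure theorem with local linear part]\label{thm:structure}
Let $p$ be an odd prime and $H\subseteq[m]^3$. There is $C=C(p,m)$ such that the following holds for all $\e\in(0,1/10)$. If $d_H(A)\leq\exp(-\log^C(1/\e))$, then there are
\begin{enumerate}
\item a tuple $Q$ of $q\leq C\log(1/\e)$ quadratic forms on $G$,
\item a partition of $G$ into affine subspaces $F$ of codimension at most $\log^C(1/\e)$, and
\item functions $\Gamma_F:\F_p^q\to\{0,1\}$,
\end{enumerate}
such that $1_A(x)=\Gamma_F(Q(x))$ for all but $\e|G|$ points $x$, where $F$ is the part containing $x$.
\end{theorem}

In particular, $A$ is approximated by a union of quasipolynomially many atoms. Finally, we show that the polynomial bound of Theorem \ref{thm:afz} is lost at this order.

\begin{theorem}[An exponential lower bound]\label{thm:lower}
For every odd prime $p$ there are $c>0$ and a finite family $\Sigma$ containing a tri-induced pattern such that the following holds for all small $\e$ and all $n\geq n_0(\e)$. There is $A\subseteq G$ in which each $\sigma\in\Sigma$ has density at most $\exp(-\e^{-c})$, and yet $|A\Delta A'|>\e|G|$ for every $\Sigma$-free $A'$.
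\end{theorem}

For tripartite $3$-uniform hypergraphs, the failure of polynomial bounds was shown by Fischer and Rozenberg \cite{FR}. We do not know whether one or two exponentials is the truth in our setting. The second exponential in Theorem \ref{thm:main} arises from $q=O(\log(1/\e))$ rounds of regularisation, each of which raises the complexity to a fixed power.

\medskip
\textbf{Outline of the paper.} Section \ref{sec:prelim} collects facts about quadratic atoms. In Section \ref{sec:cover} we cover most of $G$ by atoms of polylogarithmic complexity on which $1_A$ is almost constant. In Section \ref{sec:partition} we turn this cover into a partition, using the fact that independent atoms would produce many copies of $H$. Section \ref{sec:quadratic} proves Theorem \ref{thm:structure} by a packing argument in the space of labels, an idea taken from \cite{TW2}. Section \ref{sec:removal} proves Theorem \ref{thm:main} and Corollary \ref{cor:test}, and Section \ref{sec:lower} proves Theorem \ref{thm:lower}.

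\medskip
\textbf{Notation.} We write $f=1_A$, $e_p(x)=e^{2\pi ix/p}$, and $\mu$ for the uniform measure on $G$. A \emph{flat} is an affine subspace $F$, and $W_F$ is its space of directions. In Sections \ref{sec:prelim}--\ref{sec:removal} we fix $H\subseteq[m]^3$, and constants may depend on $p$, $m$ and the dimension $t$ of the patterns. Error parameters are assumed to be sufficiently small. We call $A$ \emph{$\eta$-tame} if $d_H(A)\leq\exp(-\log^C(1/\eta))$ for a sufficiently large constant $C$, which may increase from one statement to the next.

\section{Quadratic atoms}\label{sec:prelim}

A \emph{system} is a tuple $Q=(Q_1,\dots,Q_s)$ of quadratic forms on $G$, and $|Q|=s$. Its \emph{rank on} a subspace $W$ is the least rank of $\lambda\cdot Q|_W$ over $\lambda\neq0$, and is infinite if $s=0$. Passing to a subspace of codimension $d$ lowers the rank by at most $2d$. An \emph{atom of $(W,Q)$} is a non-empty set $(x+W)\cap Q^{-1}(u)$. If the rank on $W$ is at least $r$, then the Gauss sum estimate gives $\P(Q(x)=u)=p^{-s}\pm p^{-r/2}$ for $x$ uniform in any coset of $W$.

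\begin{lemma}[Regularisation]\label{lem:reg}
Let $W\leq G$ and $r\geq1$.
\begin{enumerate}
\item If a form has rank less than $r$ on $W$, then each coset of $W$ splits into cosets of a subspace of codimension at most $r$ in $W$, on each of which the form is constant.
\item Let $|Q|\leq s$. There are $W'\leq W$ of codimension at most $sr$ in $W$, and a subsystem $Q'$ of rank at least $r$ on $W'$, such that each coset of $W'$ splits into cosets of a subspace of codimension at most $s$ in $W'$, on each of which $Q$ is a function of $Q'$. Moreover, $Q'$ contains any initial segment of $Q$ that has rank at least $(2s+1)r$ on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $B$ be the associated bilinear form and $x+W$ the coset. Take those $h$ in the radical of $B|_W$ with $B(x,h)=0$. For (ii), as long as some non-trivial combination has rank less than $r$ on the current subspace, pass to its radical and delete the last form occurring in it. This never deletes a form in the stated initial segment. Each deleted form agrees on $W'$ with a combination of $Q'$, so on a coset of $W'$ the two differ by an affine function. Split the coset according to these functions.
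\end{proof}

\begin{lemma}[Equidistribution]\label{lem:equi}
For all $t$ and $\kappa>0$ there is $C_0$ such that the following holds. Let $|Q|=s$ and let $Q$ have rank at least $C_0s$ on $W$. Let $\psi_0:\F_p^t\to G$ be affine, and let $\pi:\F_p^t\to\F_p^s$ be a polynomial map of degree at most $2$, with homogeneous quadratic part $\pi'$. Choose $\psi$ uniformly among affine maps congruent to $\psi_0$ modulo $W$, let $h$ be its linear part, and let $v\in\F_p^t$.
\begin{enumerate}
\item The events $Q\circ\psi=\pi$, $Q\circ h=\pi'$ and $Q(\psi(v))=\pi(v)$ have probabilities $p^{-s\binom{t+2}2}$, $p^{-s\binom{t+1}2}$ and $p^{-s}$ respectively, up to factors $1\pm\kappa$.
\item Given $Q\circ\psi=\pi$, the law of $h$ is within $\kappa$ in total variation of its law given only $Q\circ h=\pi'$. The law of $\psi(v)$ is within $\kappa$ of the uniform law on $(\psi_0(v)+W)\cap Q^{-1}(\pi(v))$.
\end{enumerate}
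\end{lemma}

\begin{proof}
Assume $v=0$ and write $\psi(\alpha)=x+\sum\alpha_ih_i$. Let $r$ be the rank and $B$ the bilinear map of $Q$. Up to factors of $2$, the coefficients of $Q\circ\psi$ are $Q(x)$, $B(x,h_i)$ and $B(h_i,h_j)$ for $i\leq j$. Consider a non-trivial linear combination $R$ of their coordinates.

Suppose that $R$ does not involve $Q(x)$. For fixed $x$, it is either a quadratic polynomial of rank at least $r$ in $h$, or an affine function of $h$ that is non-constant for all but a proportion $p^{-r}$ of $x$. Hence $|\E\,\phi(x)e_p(R)|\leq p^{-r/2}$ whenever $|\phi|\leq1$. In the same way, $|\E\,\phi(h)e_p(R)|\leq p^{-r/2}$ if $R$ does not involve any $B(h_i,h_j)$. Expanding the indicator functions in characters gives
\[\E\,\phi(x)1_{Q\circ\psi=\pi}=p^{s-s\binom{t+2}2}\,\E\,\phi(x)1_{Q(x)=\pi(0)}\pm p^{-r/2},\]
and likewise with $h$ in place of $x$. Both parts follow.
\end{proof}

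We fix a sufficiently small constant $\kappa$, and a constant $C_0\geq10$ that works in all dimensions up to $\max(t,3m)$. We say that $Q$ has \emph{high rank} on $W$ if its rank there is at least $C_0|Q|$. A union bound gives the following.

\begin{corollary}[Realising a pattern]\label{cor:realise}
Let $Q$ have high rank on $W$, let $\psi_0$ and $\pi$ be as above, and let $\sigma$ be a pattern. Suppose that for each $v$ in its domain, $f=\sigma(v)$ on all but a proportion $\kappa$ of $(\psi_0(v)+W)\cap Q^{-1}(\pi(v))$. Then $\sigma$ has density at least $p^{-O(1+|Q|+\codim W)}$.
\end{corollary}

\section{A cover by homogeneous atoms}\label{sec:cover}

We use two known results. A subset of a flat is \emph{$(r,c)$-spread} if its density on every subflat of relative codimension at most $r$ is at most $1+c$ times its density. We write $\mu_X$ for $1_X$ divided by its mean, and we normalise convolutions and norms by the uniform probability measure.

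\begin{theorem}[Kelley--Meka \cite{KM}; see also \cite{BS}]\label{thm:km}
There are $c_0\in(0,1)$ and $C$ such that the following holds for $d,k\geq2$. If $X,Y$ are $((dk)^C,c_0)$-spread subsets of an $\F_p$-vector space, each of density at least $2^{-d}$, then $\|\mu_X*\mu_Y-1\|_k\leq1/4$.
\end{theorem}

\begin{theorem}[Polynomial inverse theorem \cite{GGMT,GT}]\label{thm:inverse}
If $g:G\to\mathbb C$ satisfies $|g|\leq1$ and $\|g\|_{U^3}\geq\delta$, where $\delta\leq1/2$, then $|\langle g,e_p(q)\rangle|\geq\delta^{O(1)}$ for some quadratic polynomial $q$.
\end{theorem}

The first lemma replaces a convolution by a flat while losing only a constant factor in a ratio. The decomposition in its proof follows \cite{JLLOS}.

\begin{lemma}[From convolutions to flats]\label{lem:ratio}
Let $K\geq3$, $0<\beta<1/2$, $X,Y\subseteq G$ and $g_+,g_-:G\to[0,1]$. If
\[\E_{x,y}1_X(x)1_Y(y)(g_+-Kg_-)(x+y)\geq\beta,\]
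then $\E_{x\in F}(g_+-\frac K3g_-)(x)\geq\beta/4$ for some flat $F$ of codimension $\log^{O(1)}(K/\beta)$.
\end{lemma}

\begin{proof}
Both sets have density at least $\beta$. Put $R=\lceil\log_2(4/\beta)\rceil$, $\tau=\beta/(16R)$, $d=\log_2(1/\beta)+2R\log_2(1/\tau)$, $k=\lceil2\log_2(100K/\beta)\rceil$ and $r=(dk)^C$.

Any set of density $\alpha$ in a flat can be \emph{peeled}: after discarding a proportion at most $\tau$, it splits into $(r',c')$-spread pieces of density at least $\tau\alpha$ in subflats of relative codimension $O((r'/c')\log(2/\tau\alpha))$. To see this, pass to successively denser subflats until the remaining set is spread, remove that piece, and repeat.

A \emph{rectangle} is a product of two sets lying in cosets of a specified subspace. It is \emph{good} if both sets are $(r,c_0)$-spread in these cosets. Let $r_0$ be a sufficiently large multiple of $rd$, and decompose a rectangle as follows.
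\begin{itemize}
\item Peel the first set with parameters $(r_0,c_0/10)$.
\item For each piece $X'$, split the second set along the subspace of $X'$. Discard the parts with less than $\tau$ times the average density, and peel the others with parameters $(r,c_0)$.
\item For each resulting piece $Y'$, split $X'$ along the subspace of $Y'$, again discarding parts with less than $\tau$ times the average density.
\end{itemize}
The last splitting has relative codimension at most $r_0-r$, so its parts have at most $1+c_0/10$ times the density of $X'$. Hence at least three quarters of $X'$ lies in parts with at least $1-c_0/3$ times that density, and these parts are $(r,c_0)$-spread. In all, we discard a proportion at most $4\tau$ of the rectangle, at most a quarter remains in rectangles that are not good, and densities drop by a factor of at most $\tau^2$.

Apply this $R$ times, starting with $X\times Y$ and recursing on the rectangles that are not good. All but a proportion $\beta/2$ of $X\times Y$ is then partitioned into good rectangles, with densities at least $2^{-d}$ and codimension $\log^{O(1)}(K/\beta)$. As $g_+-Kg_-\leq1$, its average over $x+y$ is at least $\beta/2$ on one such rectangle $X'\times Y'$.

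Let $F$ be the sum of the two cosets and let $\rho=\mu_{X'}*\mu_{Y'}$, a function of mean $1$ on $F$. By Theorem \ref{thm:km}, $\|\rho\|_2\leq2$, and $|\rho-1|\leq1/2$ outside a proportion $2^{-k}$ of $F$. Therefore
\[\beta/2\leq\tfrac32\E_Fg_+-\tfrac K2\E_Fg_-+2\cdot2^{-k/2}+K2^{-k}.\]
The last two terms sum to at most $\beta/8$, and the lemma follows.
\end{proof}

\begin{lemma}[Large frequencies vary linearly]\label{lem:list}
Let $g,S:G\to[-1,1]$ and $0<\gamma<1/2$. There is a random pair $(M,b)$, consisting of a symmetric matrix and a vector, such that the following holds for all but a proportion $\gamma$ of $z\in G$. If $|\E_xS(x)g(x+z)e_p(-\xi\cdot x)|\geq\gamma$, then $\P(2Mz+b=\xi)\geq\gamma^{O(1)}$.
\end{lemma}

\begin{proof}
Put $\delta=\gamma^2/3$. As in \cite{GW}, we can write $g=\sum c_ie_p(q_i)+u+v$, where the $q_i$ are quadratic polynomials, $\sum|c_i|\leq L=\gamma^{-O(1)}$, $\|u\|_{U^3}\leq\delta$ and $\|v\|_1\leq\delta$. Indeed, otherwise the Hahn--Banach theorem gives $\phi$ with $|\langle g,\phi\rangle|>1$, with $\|\phi\|_\infty$ and $\|\phi\|_{U^3}^*$ at most $1/\delta$, and with $|\langle\phi,e_p(q)\rangle|\leq1/L$ for all $q$. Then $\|\phi\|_{U^3}\geq\delta\|\phi\|_2^2\geq\delta$, contradicting Theorem \ref{thm:inverse} for $\delta\phi$.

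By the Gowers--Cauchy--Schwarz inequality, $\E_z\|S\,u(\cdot+z)\|_{U^2}^4\leq\delta^4$. So for all but a proportion $\gamma$ of $z$, each of $u$ and $v$ contributes at most $\gamma/3$ to every Fourier coefficient of $S\,g(\cdot+z)$. Let $M_i$ be the matrix of $q_i$ and put $S_i=Se_p(q_i)$. For $\xi$ as in the statement, we obtain
\[\sum_i|c_i|\,|\widehat{S_i}(\xi-2M_iz)|\geq\gamma/3.\]
Choose $i$ with probability proportional to $|c_i|$ and put $M=M_i$. Choose $b$ uniformly from the at most $(6L/\gamma)^2$ frequencies at which $|\widehat{S_i}|\geq\gamma/(6L)$, or arbitrarily if there are none. With probability at least $\gamma/(6L)$, the frequency $\xi-2M_iz$ is one of these.
\end{proof}

Step 1 below is modelled on the embedding argument of Erd\H os, Hajnal and Pach \cite{EHP}. The selection of linear maps in Step 2 is familiar from the bilinear Bogolyubov argument \cite{HL}.

\begin{proposition}[Homogeneous cover]\label{prop:cover}
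Let $A$ be $\eta$-tame. There are $w=\log^{O(1)}(1/\eta)$, atoms $P_j$ of pairs $(W_j,Q_j)$ with $\codim W_j\leq w$ and $|Q_j|\leq w$, colours $c_j\in\{0,1\}$, and disjoint sets $T_j\subseteq P_j\cap f^{-1}(c_j)$, such that
\[\mu\Big(\bigcup_jT_j\Big)\geq1-2\eta\qquad\text{and}\qquad|P_j\setminus f^{-1}(c_j)|\leq\eta|T_j|\quad\text{for all }j.\]
\end{proposition}

\begin{proof}
Given $T\subseteq f^{-1}(c)$ with $\mu(T)\geq\eta$, we shall find such an atom $P$ with $\eta|P\cap T|>|P\setminus f^{-1}(c)|$. The proposition follows by applying this repeatedly to the uncovered points of each colour. Complementing $A$ and $H$ if necessary, assume $c=1$. Put $K=9/\eta$ and $\beta=\frac12(\eta/K)^{m^3}$.

\emph{Step 1.} We claim that there are indicator functions $S_1,S_2,S_3,S,S',S''$ with
\[\E_{x,y,z}S_1(x)S_2(y)S_3(z)S(x+y)S'(x+z)S''(y+z)(1_T-K1_{A^c})(x+y+z)\geq\beta.\]
Suppose not. By H\"older's inequality, $\E\prod_{i,j,l}1_T(x_i+y_j+z_l)\geq\eta^{m^3}$. Replace $1_T$ by $1_{A^c}$ at the triples $(i,j,l)\notin H$, one at a time. When all variables except $x_i,y_j,z_l$ are fixed, the other factors have the form displayed above. So each expectation is at most $K$ times the next one, plus $\beta$. The last is at most $d_H(A)$. Hence $\eta^{m^3}\leq K^{m^3}(d_H(A)+\beta)$, contradicting tameness.

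\emph{Step 2.} For a proportion at least $\beta/2$ of $z$, the average over $x,y$ in Step 1 is at least $\beta/2$. Put $g=1_T-\frac K31_{A^c}$. For these $z$, Lemma \ref{lem:ratio} gives a flat $F_z$ of codimension at most $w_1=\log^{O(1)}(1/\eta)$ with
\[\E_{x\in F_z}S(x)g(x+z)\geq\beta/8.\]
Apply Lemma \ref{lem:list} to $g/K$ and $S$ with $\gamma=\beta p^{-w_1}/(16K)$, and discard the exceptional $z$. Let $V_z$ be spanned by the frequencies in $W_{F_z}^\perp$ at which $S\,g(\cdot+z)/K$ has a coefficient of modulus at least $\gamma$. Let $F_z'$ be the coset of $V_z^\perp$ containing $F_z$. By Fourier expansion, the average over $F_z'$ is at least $\beta/8-p^{w_1}K\gamma=\beta/16$.

Sample $w_1$ pairs $(M_i,b_i)$ independently, each equal to $(0,0)$ with probability $1/2$ and otherwise drawn as in Lemma \ref{lem:list}. For each remaining $z$, the vectors $2M_iz+b_i$ span exactly $V_z$ with probability at least $\gamma^{O(w_1)}$. Put $Q_i(x)=x^TM_ix$. By averaging and the pigeonhole principle, we can fix the pairs, scalars $a_i,a_i'$ and a set $Z$ of density $\exp(-\log^{O(1)}(1/\eta))$ such that, for all $z\in Z$,
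\[Q_i(z)=a_i'\text{ for all }i,\qquad F_z'=\{x:(2M_iz+b_i)\cdot x=a_i\text{ for all }i\}.\]

\emph{Step 3.} For $z\in Z$, we have $x\in F_z'$ if and only if $Q_i(x+z)=a_i+a_i'+Q_i(x)-b_i\cdot x$ for all $i$. Split the support of $S$ according to the values of the right-hand sides. For one part $X$, with corresponding value $v$, we get
\[\E_{x,z}1_X(x)1_Z(z)(1_{Q=v}\,g)(x+z)\geq\exp(-\log^{O(1)}(1/\eta)).\]
Lemma \ref{lem:ratio} now gives a flat $F$ of codimension $\log^{O(1)}(1/\eta)$ on which $1_{Q=v}(1_T-\frac K91_{A^c})$ has positive mean. Take $P=F\cap Q^{-1}(v)$.
\end{proof}

\section{From a cover to a partition}\label{sec:partition}

The atoms of Proposition \ref{prop:cover} may overlap heavily, and their defining forms may be unrelated. We first show that the forms cannot in fact be independent.

\begin{lemma}[A sufficient condition for many copies of $H$]\label{lem:shatter}
Let $F$ be a coset of $W$ and let $Q$ be a system. For $e\in[m]^2$ and $c\in\{0,1\}$, let $P_e^c\subseteq F$ be an atom of $(W_e^c,(Q,Q_e^c))$, where $W_e^c\leq W$. Suppose that $f=c$ on all but a proportion $\kappa$ of $P_e^c$, and that $Q$ takes the same value $u_e$ on $P_e^0$ and $P_e^1$.

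For $\sigma\in\{0,1\}^{[m]^2}$, put $W_\sigma=\bigcap_eW_e^{\sigma_e}$, and let $Q_\sigma$ be the concatenation of $Q$ and all the $Q_e^{\sigma_e}$. Suppose that for every $\sigma$,
\begin{enumerate}
\item $\codim_WW_\sigma=\sum_e\codim_WW_e^{\sigma_e}$, and
\item $Q_\sigma$ has high rank on $W_\sigma$.
\end{enumerate}
Then $d_H(A)\geq p^{-O(D)}$, where $D\geq1$ bounds every $\codim W_\sigma$ and $|Q_\sigma|$.
\end{lemma}

\begin{proof}
Write an affine map $\F_p^{2m}\to F$ as $\psi(\alpha,\beta)=z+\sum\alpha_ix_i+\sum\beta_jy_j$, with linear part $h=(x_1,\dots,y_m)$. For $e=(i,j)$, let $v_e$ be the point with $\psi(v_e)=x_i+y_j+z$. Put $\pi_0(\alpha,\beta)=\sum u_{ij}\alpha_i\beta_j$ and
\[\Omega=\{h\in W^{2m}:Q\circ h=\pi_0\}.\]
By Lemma \ref{lem:equi}, $\Omega$ has density at least $p^{-O(D)}$ in $G^{2m}$.

Fix $\sigma$ and drop the superscripts. By (i), $F/W_\sigma$ is the product of the $F/W_e$. Independently for each $e$, choose a uniformly random affine map $\F_p^{2m}\to F/W_e$ and a uniformly random polynomial map $\pi_e:\F_p^{2m}\to\F_p^{|Q_e|}$ of degree at most $2$, subject to their values at $v_e$ being those that define $P_e$. Then choose $\psi$ uniformly among affine maps with these reductions modulo the $W_e$, with $Q\circ\psi=\pi_0$, and with $Q_e\circ\psi=\pi_e$ for all $e$.

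The maps chosen for $e$ have uniformly distributed top-degree parts, and uniformly distributed values at $v_{e'}$ for each $e'\neq e$. Lemma \ref{lem:equi} therefore shows that $h$ is within $O(\kappa)$ of uniform on $\Omega$, and that $\psi(v_e)$ is within $O(\kappa)$ of uniform on $P_e$. So with probability $1-O(\kappa)$ we have $f(\psi(v_e))=\sigma_e$ for all $e$.

The law of $(h,z)$ has density at most $\Delta=p^{O(D)}$ on $G^{2m+1}$. Call $h$ \emph{poor} if a proportion less than $\kappa/\Delta$ of $z\in G$ produce $\sigma$. The probability that $h$ is poor and $\psi$ produces $\sigma$ is at most $\kappa$. Hence a proportion $O(\kappa)$ of $\Omega$ is poor. As $\kappa$ is small, at least half of $\Omega$ is not poor for any $\sigma$. Choosing $z_1,\dots,z_m$ independently for each such $h$ gives $d_H(A)\geq p^{-O(D)}(\kappa/\Delta)^m$.
\end{proof}

We now sample a few atoms and split $G$ according to their defining forms. By Lemma \ref{lem:shatter}, this simplifies a constant proportion of the other atoms. The procedure resembles the classical conversion of certificates into decision trees \cite{BI}.

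\begin{proposition}[Homogeneous partition]\label{prop:partition}
Let $A$ be $\eta$-tame and put $\Lambda=\log(1/\eta)$. There is a partition of $G$ into flats $F$, each with a system $Q_F$ and a function $\Gamma_F:\F_p^{|Q_F|}\to\{0,1\}$, such that
\begin{enumerate}
\item $\codim F$ and $|Q_F|$ are at most $\Lambda^{O(1)}$;
\item $Q_F$ has rank at least $C_0(|Q_F|+\Lambda)$ on $W_F$;
\item $f(x)=\Gamma_F(Q_F(x))$ for all but $\eta|G|$ points $x$, where $F$ is the part containing $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to obtain error $O(\sqrt\eta)$ in (iii). Take the cover from Proposition \ref{prop:cover}. For a small constant $c_1=c_1(m)$, put
\[S=m^2w\lceil w\Lambda/c_1\rceil,\quad r=C_0(2S+m^2w),\quad L=w(r+1),\quad r^*=r+2m^2L.\]

\emph{The tree.} We build a tree of flats, in which the children of a flat partition it. A flat $F$, with $W=W_F$, carries a system $Q$ of at most $S$ forms with rank at least $r^*$ on $W$. It also carries, for each $j$, a partition of $P_j\cap F$ into \emph{pieces}. Each piece $P$ is an atom of $(W_P,(Q,Q_P))$ for a specified $W_P\leq W$ and a specified system $Q_P$. At the root, $F=G$, the system $Q$ is empty, and the pieces are the $P_j$.

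A point $x\in T_j\cap F$ lies in one piece $P$ of $P_j$. Put $\ell(x)=\codim_WW_P$ and $q(x)=|Q_P|$. We shall maintain $q(x)\leq w$ and $\ell(x)+rq(x)\leq L$, so that the weight
\[\omega(x)=\exp\Big(\frac{q(x)}w+\frac{\ell(x)}{2L}\Big)\]
lies in $[1,5]$. Call $x$ \emph{bad} if $f\neq c_j$ on more than a proportion $\kappa$ of $P$, and let $\beta(F)$ be the measure of the set of bad points. Let $a_c(u)$ be $|G|^{-1}$ times the total weight of the points of colour $c$ in $F\cap Q^{-1}(u)\cap\bigcup_jT_j$. Our potential is
\[\Phi(F)=\sum_u\sqrt{a_0(u)a_1(u)}.\]
We stop at $F$ if $\sqrt{\beta(F)\mu(F)}\geq\kappa\Phi(F)$. Otherwise, subject to a bound on the depth given below, we perform a round.

\emph{Finding a dependency.} Sample $u$ with probability proportional to $\sqrt{a_0(u)a_1(u)}$, and then a point $x^c$ of each colour $c$ in the corresponding atom, with probability proportional to its weight. If $b_c(u)\leq a_c(u)$ denotes the contribution of the bad points to $a_c(u)$, then
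\[\P(x^c\text{ is bad})\leq\Phi(F)^{-1}\sum_u\sqrt{a_{1-c}(u)b_c(u)}\leq5\Phi(F)^{-1}\sqrt{\mu(F)\beta(F)}\leq5\kappa.\]
Take an independent sample for each $e\in[m]^2$. With probability at least $1/2$, none of the points is bad. In that case, by tameness, their pieces violate (i) or (ii) of Lemma \ref{lem:shatter} for some $\sigma$. Note that $Q$ itself has rank at least $r$ on every $W_\sigma$.

Hence we can fix $\sigma$ and $e$ so that one of the following two events has probability bounded below in terms of $m$. Here $P$ is the piece of $x_e^{\sigma_e}$, while $W^\circ$ is the intersection of the subspaces of the pieces of $x_{e'}^{\sigma_{e'}}$ for $e'\neq e$, and $Q^\circ$ is the concatenation of their systems.
\begin{itemize}
\item[(L)] The codimension of $W_P\cap W^\circ$ in $W^\circ$ is less than that of $W_P$ in $W$.
\item[(Q)] Some combination of $(Q,Q^\circ,Q_P)$ that involves $Q_P$ has rank less than $r$ on $W_P\cap W^\circ$.
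\end{itemize}
By averaging, we may also fix the samples for all $e'\neq e$.

\emph{A round.} Split $F$ into cosets of $W^\circ$. In case (Q), and only then, append $Q^\circ$ to $Q$. Intersect all pieces with the new atoms, replacing each $W_P$ by $W_P\cap W^\circ$. In case (Q), apply Lemma \ref{lem:reg}(i) within each new piece whose parent satisfies the event. This splits the piece further, raises $\ell$ by at most $r$, and allows us to delete a form from $Q_P$.

Finally, while the system $Q$ of a resulting flat has rank less than $r^*$, split that flat by Lemma \ref{lem:reg}(i), delete a form from $Q$, and intersect the pieces with the new flats. The deleted form is determined by the others on each new flat. Thus pieces remain atoms, and the atoms of the children refine those of $F$.

No weight increases. The weight of a point whose piece satisfies the event is multiplied by at most $e^{-1/(2L)}$ in case (L), and by at most $e^{-1/(2w)}$ in case (Q). By the Cauchy--Schwarz inequality, refining atoms cannot increase the total potential. Since $\sqrt{1-\theta}\leq1-\theta/2$, the potentials of the children sum to at most $e^{-c_1/L}\Phi(F)$ in case (L), and to at most $e^{-c_1/w}\Phi(F)$ in case (Q), for a suitable $c_1$.

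\emph{Termination.} If $n_L$ and $n_Q$ rounds of the two kinds lead to $F$, we also stop once $c_1(n_L/L+n_Q/w)\geq\Lambda$. At most $S$ forms are then appended along any branch. Every flat has codimension at most $(n_L+n_Q)m^2L+Sr^*=\Lambda^{O(1)}$, which justifies our use of tameness and gives (i) and (ii).

The flats stopped by this last rule have total potential at most $\eta\Phi(G)\leq5\eta$. The pieces at all the leaves together partition each $P_j$, so
\[\sum_{F\text{ leaf}}\beta(F)\leq\kappa^{-1}\sum_j\mu(P_j\setminus f^{-1}(c_j))\leq\eta/\kappa.\]
By the Cauchy--Schwarz inequality, the other leaves have total potential $O(\sqrt\eta)$. Let $\Gamma_F(u)$ be the colour with the larger $a_c(u)$. The error is at most $2\eta+\sum_F\Phi(F)=O(\sqrt\eta)$.
\end{proof}

\section{A common system of quadratic forms}\label{sec:quadratic}

It remains to show that the systems $Q_F$ have almost everything in common. As in \cite{TW2}, we use the fact that translating the labels of atoms produces a family of bounded $\VC$-dimension. Our version works on several flats at once.

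\begin{lemma}[Packing lemma for labels]\label{lem:packing}
Let $|Q|=s$, and let $Q$ have rank at least $C_0s+2mD$ on $W$. Let $(F,\Gamma)$ be a random pair, where $W_F\leq W$ has codimension at most $D$ in $W$ and $\Gamma:\F_p^s\to\{0,1\}$. Let $\delta$ be small. Suppose that
\[\P_{(F,\Gamma),\,x\in F}\big(f(x)\neq\Gamma(Q(x))\big)\leq\delta^{6m}\quad\text{and}\quad d_H(A)\leq p^{-C(1+s+D+\codim W)}\]
for a large constant $C$. Put $d(u,u')=\P(\Gamma(v+u)\neq\Gamma(v+u'))$, with $v$ uniform in $\F_p^s$. Then any set whose points are at pairwise distance at least $\delta$ has fewer than $\delta^{-2m}$ elements.
\end{lemma}

\begin{proof}
Suppose that $U$ is such a set of size $\lceil\delta^{-2m}\rceil$, and put $N=\lceil3\delta^{-1}\log|U|\rceil$. Take independent samples $(F_j,\Gamma_j,y_j,v_j)$ for $j\in[N]$, with $y_j$ uniform in $F_j$ and $v_j$ uniform in $\F_p^s$. With probability at least $3/4$, the vectors $(\Gamma_j(v_j+u))_{j\in[N]}$ are distinct for distinct $u\in U$.

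For an $m$-set $J\subseteq[N]$, put $W_J=\bigcap_{j\in J}W_{F_j}$. The system $Q$ has high rank on $W_J$. So for $j\in J$ and $u\in U$, the expected proportion of $(y_j+W_J)\cap Q^{-1}(v_j+u)$ on which $f\neq\Gamma_j(v_j+u)$ is at most $2\delta^{6m}$. There are at most $\delta^{-4m}$ triples $(J,j,u)$. With probability at least $3/4$, all these proportions are therefore at most $\kappa$.

Fix an outcome with both properties. Since $|U|>(N+1)^{m-1}$, the Sauer--Shelah lemma gives a shattered set $J$, say $J=[m]$. For $i,l\in[m]$, choose $u_{il}\in U$ with $\Gamma_j(v_j+u_{il})=1_H(i,j,l)$ for all $j\in[m]$. Apply Corollary \ref{cor:realise} on $W_J$ to the tri-induced pattern $H$, with
\[\psi_0(\alpha,\beta,\gamma)=\sum_j\beta_jy_j,\qquad\pi(\alpha,\beta,\gamma)=\sum_j\beta_jv_j+\sum_{i,l}\alpha_i\gamma_lu_{il}.\]
This contradicts the bound on $d_H(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
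Put $\delta=\e/100$, $\theta=\delta^{m+1}$ and $\eta=\theta^{7m}$. Apply Proposition \ref{prop:partition} with error $\eta^2$, and let $D=\log^{O(1)}(1/\e)$ bound all $\codim F$ and $|Q_F|$. Call $F$ \emph{good} if the relative error on it is at most $\eta$. The other flats have total measure at most $\eta$. Call a form $\lambda\cdot Q_F$ \emph{essential} if $F$ is good and $|\widehat{\Gamma_F}(\lambda)|\geq\theta$.

\emph{The essential forms suffice.} Apply Lemma \ref{lem:packing} to a single good pair $(F,\Gamma_F)$. A maximal $\delta$-separated set shows that $B=\{u:d(u,0)<\delta\}$ has density at least $\delta^{2m}$. We have $\|\Gamma_F-\Gamma_F*\mu_B\|_2^2\leq\delta$. The frequencies with $|\widehat{\Gamma_F}(\lambda)|<\theta$ contribute at most $\theta^2\|\mu_B\|_2^2\leq\delta^2$ to $\|\Gamma_F*\mu_B\|_2^2$. So $\Gamma_F$ is within $2\sqrt\delta$ in $L^2$ of a combination of the remaining characters. After rounding, $f$ agrees on all but a proportion $32\delta+\eta$ of $F$ with a function of the essential forms of $F$.

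\emph{There are few independent essential forms.} Choose $q_0=O(\log(1/\theta))$ with $p^{q_0}>(pq_0/\theta)^{2m}$. Put $s=q_0(D+1)$, let $r$ be a large multiple of $s+\log(1/\eta)$, and put $r_1=(2s+1)r+2q_0D$. We claim that no $q_0$ essential forms $R_1,\dots,R_{q_0}$ make up a system of rank at least $r_1$ on $G$.

Suppose that they do, with $R_j$ coming from $F_j$. Apply Lemma \ref{lem:reg}(ii) to $(R_1,\dots,R_{q_0},Q_{F_1},\dots,Q_{F_{q_0}})$ on $\bigcap_jW_{F_j}$. We obtain $W'$ and a system $Q'$ that begins with $R_1,\dots,R_{q_0}$. Each $F_j$ splits into flats, whose directions have codimension at most $s$ in $W'$, on which $\Gamma_{F_j}\circ Q_{F_j}$ has the form $\Gamma\circ Q'$. Choose $j$ uniformly, and then one of these pairs with probability proportional to the size of its flat.

On $F_j$, the function $\Gamma_{F_j}\circ Q_{F_j}$ has correlation at least $3\theta/4$ with $e_p(R_j)$. By equidistribution, conditional on $j$, the Fourier coefficient of $\Gamma$ at the $j$th basis vector has mean modulus at least $\theta/2$. If $u_j\neq0$, then $|e_p(u_j)-1|\geq4/p$, and so $d(u,0)\geq\theta/(pq_0)$. The $p^{q_0}$ vectors supported on the first $q_0$ coordinates now contradict Lemma \ref{lem:packing}, since $\eta\leq(\theta/pq_0)^{6m}$. This proves the claim.

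Let $Q$ be a maximal system of essential forms with rank at least $r_1$ on $G$. Then $|Q|<q_0$, and every essential form is a combination of $Q$ plus a form of rank less than $r_1$ on $G$. The latter is constant on the cosets of its radical. For each good $F$, choose a basis among its essential forms and split $F$ along the corresponding radicals. This adds at most $Dr_1$ to the codimension and makes every essential form of $F$ a function of $Q$ on each part. The total error is at most $32\delta+2\eta\leq\e$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:test}}\label{sec:removal}

We follow the two-scale strategy of \cite{AFKS,BFL,AFZ}. The gain is that a copy of a pattern meets only boundedly many flats. The coarse forms therefore only have to survive the restriction to a bounded number of them.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that all patterns in $\Sigma$ are defined in the same space $\F_p^t$. Let $H$ be the tri-induced one, and let $C_1$ be a large constant.

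\emph{The coarse factor.} Apply Theorem \ref{thm:structure} with error $\e/20$, and let $W$ be the intersection of the direction spaces of all the parts. We obtain a system $Q$ with $|Q|=O(\log(1/\e))$, and a function $f_1$ that is constant on the atoms of $(W,Q)$ and satisfies $\mu(f\neq f_1)\leq\e/20$. Choose $M=\exp(\log^{O(1)}(1/\e))$ exceeding $\codim W$, $|Q|$ and $1/\e$.

While some non-trivial combination of $Q$ has rank less than $M^{C_1}$ on $G$, intersect $W$ with its radical, delete a form occurring in it, and replace $M$ by $M+M^{C_1}$. This only refines the atoms. There are $O(\log(1/\e))$ steps, so at the end
\[\codim W\leq M\leq\exp(\e^{-O(1)}),\]
and $Q$ has rank at least $M^{C_1}-2M$ on $W$.

\emph{The fine structure.} Apply Theorem \ref{thm:structure} again, with error $\eta=p^{-(t+5)M}$. Its hypothesis holds if the constant $C$ in Theorem \ref{thm:main} is large enough. We obtain a system $Q^\dagger$ of $O(M)$ forms, and flats of codimension at most $D=M^{O(1)}$, where the exponent does not depend on $C_1$.

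Put $s=|Q|+|Q^\dagger|$ and $r=C_0s+2p^t(D+s)$. Apply Lemma \ref{lem:reg}(ii) to $(Q,Q^\dagger)$ on $W$. If $C_1$ is large, no form of $Q$ is deleted. We obtain $W'\leq W$ of codimension $M^{O(1)}$ and a system $(Q,Q')$ of rank at least $r$ on $W'$. Refine the flats by the cosets of $W'$ and by the further splitting in that lemma. Writing $F(x)$ for the resulting flat containing $x$, we have functions $\Gamma_F$ such that
\[f_2(x)=\Gamma_{F(x)}(Q(x),Q'(x))\quad\text{satisfies}\quad\mu(f\neq f_2)\leq\eta.\]
Each $W_F$ has codimension at most $D+s$ in $W'$. Hence $(Q,Q')$ has high rank on the intersection of any $p^t$ of these spaces.

\emph{The new set.} Let $\Pi:G\to G$ be a linear projection with kernel $W$. Choose $z\in W$ and $y\in\F_p^{|Q'|}$ uniformly at random, and define $A'$ by
\[1_{A'}(x)=\Gamma_{F(\Pi x+z)}(Q(x),y).\]
Fix $x$, and let $x'$ be uniform in the atom of $(W,Q)$ containing $x$. By equidistribution, each value of $(F(\Pi x+z),y)$ is at most twice as likely as the same value of $(F(x'),Q'(x'))$. Therefore
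\[\E\,\mu(1_{A'}\neq f_1)\leq2\mu(f_2\neq f_1)\leq\e/5.\]
With probability at least $3/4$, it follows that $|A\Delta A'|\leq\e|G|$.

For an affine map $\alpha:\F_p^t\to\Pi(G)$, put $W_{\alpha,z}=\bigcap_vW_{F(\alpha(v)+z)}$. For fixed $\alpha$, the flats $z+W_{\alpha,z}$ partition $W$. Given $v\in\F_p^t$ and $b\in\F_p^{|Q|}$, consider the atom
\[P(\alpha,v,b)=(\alpha(v)+z+W_{\alpha,z})\cap(Q,Q')^{-1}(b,y).\]
The expected proportion of this atom on which $f\neq f_2$ is at most $2p^{|Q|}$ times the corresponding proportion of $\alpha(v)+W$, and so is at most $2p^{2M}\eta$. There are at most $p^{(t+2)M+t}$ triples $(\alpha,v,b)$. With probability at least $3/4$, all these proportions are therefore at most $\kappa$. Fix $z$ and $y$ for which both events occur.

Suppose that $\phi$ is a copy in $A'$ of some $\sigma\in\Sigma$. Put $\alpha=\Pi\circ\phi$, $\psi_0=\alpha+z$ and $\pi=(Q\circ\phi,y)$. For each $v$ in the domain of $\sigma$, the function $f_2$ is identically equal to $1_{A'}(\phi(v))=\sigma(v)$ on $P(\alpha,v,Q(\phi(v)))$. By Corollary \ref{cor:realise}, applied on $W_{\alpha,z}$, the pattern $\sigma$ has density at least $p^{-M^{O(1)}}$ in $A$. This exceeds $\exp(-\exp(\e^{-C}))$ for large $C$, a contradiction. Hence $A'$ is $\Sigma$-free.
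\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:test}]
Add to $\Sigma$ a tri-induced pattern omitted by all $\Sigma$-free sets. This does not change the property. For each pattern, sample $O(1/\delta)$ affine maps, with $\delta$ as in Theorem \ref{thm:main}, and reject if a copy is found.
\end{proof}

\section{A lower bound}\label{sec:lower}

We construct a set containing $M=\e^{-\Omega(1)}$ visible regions arranged along a path. Each region carries a flag of flats, much as in the example of Green and Sanders \cite{GS}. The patterns will force each flag to extend the previous one by a step, and will forbid the end of the last flag. That end has exponentially small measure.

\subsection{Encoding linear data in a set}

Let $B=\F_p^b$ for a large constant $b$, and let $1$ denote a fixed non-zero vector in $B$. There are four \emph{types}, each with a set of \emph{ports}. The types $\mathsf{link}$ and $\mathsf{last}$ have ports $0$ and $1$, the type $\mathsf{mid}$ has the port $0$, and the type $\mathsf{end}$ has none.

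A \emph{labelling} of a flat $X$ is a tuple $\Xi=(\tau,\xi,w_0,w_1)$ consisting of a type and three affine maps $X\to B$. A point $x$ is \emph{open} if $\xi(x)$ is not a port of $\tau$. We call $w_i$ the \emph{window} at the port $i$.

\begin{lemma}[A rigid code]\label{lem:code}
For large $b$ there is $\chi:\{\text{types}\}\times B^3\to\{0,1\}$ such that the following hold for all labellings $\Xi,\Xi'$ of $B$ with $\xi'=\mathrm{id}$.
\begin{enumerate}
\item At least $90\%$ of the points are open for $\Xi'$ and satisfy $\chi\circ\Xi'=1$.
\item If $\Xi\neq\Xi'$ and $\Xi$ has an open point, then $\chi\circ\Xi\neq\chi\circ\Xi'$ at some point that is open for both.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the values of $\chi$ be independent, each equal to $1$ with probability $0.99$. There are $p^{O(b^2)}$ labellings, so it suffices to bound each failure probability by $\exp(-\Omega(p^b))$. For (i) this is Chernoff's inequality.

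For (ii), at least $p^b/4$ points $u$ are open for both labellings and satisfy $\Xi(u)\neq\Xi'(u)$. Indeed, if the image of $\xi$ has dimension at most $1$, then at least a third of the points are open for $\Xi$, and the labellings agree at no more than $p$ points. Otherwise at least $7/9$ of the points are open for $\Xi$, and the labellings agree on at most a third. Join $\Xi(u)$ to $\Xi'(u)$ for these $u$. The resulting graph has at least $p^b/4$ non-isolated vertices, so $\chi$ is constant on all its components with probability at most $(0.99^2+0.01^2)^{p^b/8}$.
\end{proof}

A \emph{node} of a function $g$ is a labelled flat $(X,\Xi)$ such that $\xi$ is surjective and $g=\chi\circ\Xi$ at all open points. A \emph{section} of the node is a subflat that $\xi$ maps bijectively onto $B$.

\subsection{The construction}

Given $M$, choose greedily $bM+1$ \emph{base points} in a space $E=\F_p^a$, with $p^a\leq M^{O(1)}$, so that any $4b+4$ of them are affinely independent. Let $c_0,\dots,c_M$ be among them. For $k\in[M]$, let $L_k$ be the flat spanned by $c_{k-1}$, $c_k$ and $b-1$ further base points that are used for no other $k$. Fix affine bijections $\lambda_k:L_k\to B$ with $\lambda_k(c_{k-1})=0$ and $\lambda_k(c_k)=1$, and put $D=\bigcup_kL_k$.

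\begin{lemma}[Geometry of $D$]\label{lem:geometry}
\leavevmode
\begin{enumerate}
\item A flat with at least $90\%$ of its points in $D$ lies in some $L_k$.
\item We have $|D\cap(D+h)|\leq4p^b$ for all $h\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use barycentric coordinates with respect to the base points. Suppose that three collinear points lie in $L_{k_1},L_{k_2},L_{k_3}$ with $k_1<k_2<k_3$. Every base point in the support of the first point occurs in the support of another. So the first point is $c_{k_1}$ and lies in $L_{k_2}$. It follows that any line not contained in some $L_k$ has at most two points in $D$.

For (i), fix a point $y\in D$ of the flat. Considering the lines through $y$ shows that at least $80\%$ of the flat lies in the one or two $L_k$ containing $y$. One of these contains more than a third of the flat, and hence all of it.

For (ii), all representations $h=y-y'$ with $y,y'\in D$ give the same difference of coordinate vectors. Fix a base point at which this difference is non-zero. Then $y$ or $y'$ lies in one of the at most two $L_k$ through that base point.
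\end{proof}

Let $V_M=E\times B^{M+1}$, with coordinates $(c,x_0,\dots,x_M)$. We call $c$ the \emph{address}. Define the following \emph{standard nodes}.
\begin{itemize}
\item For $k\in[M]$, the \emph{link} $k$ is $L_k\times B^{M+1}$, labelled $(\mathsf{link},\lambda_k(c),x_{k-1},x_k)$. For $k=M$ we use the type $\mathsf{last}$ instead.
\item For $0\leq j\leq k\leq M$, the node $(k,j)$ is $\{c=c_k,\ x_k=\dots=x_{j+1}=0\}$. It is labelled $(\mathsf{mid},x_j,x_{j-1},0)$ if $j\geq1$, and $(\mathsf{end},x_0,0,0)$ if $j=0$.
\end{itemize}
Each point with address in $D$ is open for exactly one standard node. Let $g_M$ be given there by $\chi$ applied to the label, and let $g_M=0$ elsewhere. The preimage under $\xi$ of a port of a standard node is again a standard node, its \emph{child}, whose map $\xi$ is the corresponding window. Let $Z_M$ be the node $(M,0)$, which has measure at most $p^{-bM}$.

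\begin{lemma}\label{lem:omit}
Some tri-induced pattern $H$ has no copy in any $g_M$.
\end{lemma}

\begin{proof}
First, the functions $g_M(c,\cdot)$ have uniformly bounded $\VC$-dimension. This is clear unless $c=c_k$, since otherwise they depend on at most two of the $x_j$. For $c=c_k$, let $\nu(x)$ be the largest $j\leq k$ with $x_j\neq0$, or $0$ if there is none. Given an $N$-set $X$ and a shift $z$, choose $x^*\in X$ minimising $j^*=\nu(x^*+z)$. The values on $X+z$ are determined by $x^*$, by $j^*$, and by the coordinates $j^*$ and $j^*-1$ of $x^*+z$. If $j^*$ is at distance at least $2$ from every $\nu(x-x^*)$, then only its position in the order of these numbers matters. So there are $O(N^2)$ traces on $X$, and the $\VC$-dimension is bounded.

Let $m$ be a large square. Choose $H\subseteq[m]^3$ so that every two-dimensional $\sqrt m\times\sqrt m$ subgrid contains every bipartite pattern of a sufficiently large constant size. A random $H$ works, since there are $\exp(O(\sqrt m\log m))$ subgrids and each fails with probability $\exp(-\Omega(m))$.

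In a copy of $H$, each of the three sides has $\sqrt m$ elements whose addresses are all equal or all distinct. Two sides are of the same kind. Fix one element of the third. If the addresses on the two sides are equal, we contradict the previous paragraph. If they are distinct, an all-ones subgrid of size $2\times(4p^b+1)$ contradicts Lemma \ref{lem:geometry}(ii).
\end{proof}

\begin{lemma}[Nodes are standard]\label{lem:rigid}
Let $\psi:X\to V_M$ be affine, and let $(X,\Xi)$ be a node of $g_M\circ\psi$. Then there is a unique standard node $(X^*,\Xi^*)$ with $\psi(X)\subseteq X^*$ and $\Xi^*\circ\psi=\Xi$.
\end{lemma}

\begin{proof}
Suppose first that $X$ is a section. By Lemmas \ref{lem:code}(i) and \ref{lem:geometry}(i), $\psi(X)$ lies in a link. Take a smallest standard node containing $\psi(X)$. Since a line has at least three points, $\psi(X)$ contains an open point of this node. Lemma \ref{lem:code}(ii) gives $\Xi^*\circ\psi=\Xi$. The node is unique, because it is determined by the image of any open point.

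In general, any two open points with different values of $\xi$ lie on a common section. Hence all sections lead to the same standard node, and the sections cover $X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Put $t=10(b+1)$. Let $\Sigma$ consist of $H$ and of all functions $\F_p^t\to\{0,1\}$ that are not of the form $g_{M'}\circ\psi$ for any $M'$ and any affine $\psi$ avoiding $Z_{M'}$. Given small $\e$, choose $M=\e^{-\Omega(1)}$ with $\e\leq p^{-a-b-3}$, and let $1_A=g_M$. In higher dimensions we add coordinates on which nothing depends; the argument is unchanged. Each pattern in $\Sigma$ has density at most $p^{t-bM}$ in $A$.

Suppose that $f'$ is the indicator function of a $\Sigma$-free set and differs from $g_M$ on a proportion at most $\e$ of the points. On any flat $T$ of dimension at most $t$ we have $f'=g_{M'}\circ\psi$ for some $M'$ and some $\psi$ avoiding $Z_{M'}$. By Lemma \ref{lem:rigid}, every node of $f'$ with a section in $T$ is then sent, within $T$, to a standard node of $g_{M'}$, and labels are preserved. We refer to this as a \emph{transfer}.

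\emph{Step 1: the links and the node $(0,0)$ are nodes of $f'$.} Write one of these flats as $B\times K$, with $\xi$ the first coordinate. It has measure at least $p^{-a}$, so $f'=g_M$ on $B\times\{y\}$ for all but a proportion $p^{-3}$ of $y\in K$. Given any $y$, we can thus find $h_1,h_2$ such that this holds for $y+\alpha_1h_1+\alpha_2h_2$ whenever $(\alpha_1,\alpha_2)\neq0$.

Pull $f'$ back to $B\times\F_p^2$ and apply a transfer. The hyperplanes $\alpha_1=1$ and $\alpha_2=1$ are nodes with a common section, so they are sent to the same standard node. They span $B\times\F_p^2$, so the labels agree on the whole of it. In particular, $f'$ takes the required values at the open points of $B\times\{y\}$.

\emph{Step 2: nodes have children.} Let $(X,\Xi)$ be a node of $f'$ with a port $i$, and suppose that $w_i$ is surjective on $X'=\xi^{-1}(i)$. We claim that $X'$ has a labelling, with $w_i$ as its map $\xi$, that makes it a node of $f'$, and that transfers send this node to the child of the image of $X$.

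Fix a section of $X$ and a flat $Y\subseteq X'$ on which $w_i$ is bijective. For any $T$ containing both, a transfer pulls back the labelling of the standard child to $T\cap X'$. By Lemma \ref{lem:code}(ii), this labelling is determined by $f'$ on each translate of $Y$ in $T\cap X'$. So the labellings for different $T$ are consistent. Any line in $X'$ lies in some $T$, so they combine to an affine labelling of $X'$. This proves the claim.

\emph{Step 3: the flags grow.} We show by induction on $k$ that $f'$ has nodes $N_{k,j}$ with address $c_k$, for $0\leq j\leq k$, such that $N_{k,j}$ has the same directions and type as $(k,j)$, and its maps $\xi$ and $w_0$ have the same linear parts as those of $(k,j)$. The case $k=0$ is part of Step 1.

Let $k\geq1$, and let $N_{k,k}$ be the child of the link $k$ at the port $1$. Transferring these two nodes together with an arbitrary point of $N_{k,k}$ shows that $N_{k,k}$ has type $\mathsf{mid}$, and that its window is the window $w_0=x_{k-1}$ of the link.

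Now let $j<k$, and suppose that $N_{k,j+1}$ has been found. By Step 2 it has a child $N_{k,j}$, with the correct directions, whose map $\xi$ has linear part $x_j$. Every direction of $N_{k,j}$ is a direction of $N_{k-1,j}$. Take two such directions $h_0$ and $h$, with $x_j(h_0)\neq0$. Apply a transfer to a flat that has these directions and contains sections of the link $k$, of $N_{k,k}$, of $N_{k,j}$ and of $N_{k-1,j}$.

The link is sent to some link $k'$. The last two nodes are sent to nodes $(k',j_1)$ and $(k'-1,j_2)$ with $j_1,j_2\leq k'-1$. The image of $h_0$ is a direction of both, along which both maps $\xi$ vary. Hence $j_1$ and $j_2$ both equal the largest index $i\leq k'-1$ at which this image has a non-zero coordinate $x_i$. So $N_{k,j}$ and $N_{k-1,j}$ have the same type, and their maps $w_0$ have the same increment along $h$. As $h$ was arbitrary, the induction is complete.

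Finally, transfer the link $M$ together with $N_{M,0}$. The link has type $\mathsf{last}$, and $N_{M,0}$ is a node of type $\mathsf{end}$ lying in its port $1$. So $N_{M,0}$ is sent into $Z_{M'}$. This contradicts the choice of $\psi$, and Theorem \ref{thm:lower} follows. \qed

\begin{thebibliography}{99}

\bibitem{AFKS} N. Alon, E. Fischer, M. Krivelevich and M. Szegedy, \emph{Efficient testing of large graphs}, Combinatorica 20 (2000).

\bibitem{AFZ} N. Alon, J. Fox and Y. Zhao, \emph{Efficient arithmetic regularity and removal lemmas for induced bipartite patterns}, Discrete Anal. 2019:3.

\bibitem{BFHHL} A. Bhattacharyya, E. Fischer, H. Hatami, P. Hatami and S. Lovett, \emph{Every locally characterized affine-invariant property is testable}, STOC 2013, arXiv:1212.3849.

\bibitem{BFL} A. Bhattacharyya, E. Fischer and S. Lovett, \emph{Testing low complexity affine-invariant properties}, SODA 2013, arXiv:1201.0330.

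\bibitem{BS} T. F. Bloom and O. Sisask, \emph{The Kelley--Meka bounds for sets free of three-term arithmetic progressions}, Essent. Number Theory 2 (2023).

\bibitem{BI} M. Blum and R. Impagliazzo, \emph{Generic oracles and oracle classes}, FOCS 1987.

\bibitem{EHP} P. Erd\H os, A. Hajnal and J. Pach, \emph{A Ramsey-type theorem for bipartite graphs}, Geombinatorics 10 (2000).

\bibitem{FR} E. Fischer and E. Rozenberg, \emph{Lower bounds for testing forbidden induced substructures in bipartite-graph-like combinatorial objects}, APPROX-RANDOM 2007.

\bibitem{GSW} L. Gishboliner, A. Shapira and Y. Wigderson, \emph{Regularity for hypergraphs with bounded $\VC_2$ dimension}, arXiv:2508.09969.

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.

\bibitem{GW} W. T. Gowers and J. Wolf, \emph{Linear forms and quadratic uniformity for functions on $\F_p^n$}, Mathematika 57 (2011).

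\bibitem{GS} B. Green and T. Sanders, \emph{Fourier uniformity on subspaces}, preprint, 2016.

\bibitem{GT} B. Green and T. Tao, \emph{An inverse theorem for the Gowers $U^3(G)$ norm}, Proc. Edinb. Math. Soc. 51 (2008).

\bibitem{HL} K. Hosseini and S. Lovett, \emph{A bilinear Bogolyubov--Ruzsa lemma with poly-logarithmic bounds}, Discrete Anal. (2019).

\bibitem{JLLOS} M. Jaber, Y. P. Liu, S. Lovett, A. Ostuni and M. Sawhney, \emph{Quasipolynomial bounds for the corners theorem}, preprint, 2025.

\bibitem{KM} Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions}, FOCS 2023, 933--973.

\bibitem{ST} H. Sheats and C. Terry, \emph{On the linear complexity of subsets of $\F_p^n$ of bounded $\VC_2$-dimension}, arXiv:2512.02001.

\bibitem{TW1} C. Terry and J. Wolf, \emph{The structure of subsets of $\F_p^n$ of bounded $\VC_2$-dimension}, preprint, 2025.

\bibitem{TW2} C. Terry and J. Wolf, \emph{On the quadratic complexity of subsets of $\F_p^n$ of bounded $\VC_2$-dimension}, preprint, 2025.

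\bibitem{TZ} J. Tidor and Y. Zhao, \emph{Testing linear-invariant properties}, arXiv:1911.06793.

\end{thebibliography}

\end{document}
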